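\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
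\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[Spin conductance and conductivity beyond periodicity]
{Spin Conductance and Spin Conductivity\\ beyond Periodicity:\\
Disorder, Mobility Gaps and the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare spin conductance and spin conductivity in two-dimensional insulators
which do not conserve spin. Marcelli, Panati and Tauber proved that the
Kubo-like terms of these coefficients agree for gapped periodic lattice
Hamiltonians, and proposed to extend the result to random and continuum models.
We treat both extensions.

With smooth macroscopic cutoffs, the equality needs neither periodicity nor
ergodicity. For ergodic models, discrete or continuous, we assume only that the
Fermi projection has a finite second moment, so that mobility gaps are covered.
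We show that the principal value trace which defines the conductance can fail to
exist under arbitrarily weak disorder. Its Ces\`aro mean always exists, and it
equals the conductivity under natural conditions, none of which can be dropped.
The second moment cannot be replaced by any weaker moment. For gapped discrete
models we also prove the equality for the full linear response. The proofs rest
on a reciprocity identity, which exchanges the cutoff with the observable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The transverse response of an insulator can be described by a conductivity,
which relates a current density to a uniform field, or by a conductance, which
relates a total current to a voltage drop. For charge transport in two dimensions
the two agree \cite{ASS}, also when the Fermi energy lies in a region of
localized states \cite{AG,EGS}. For spin transport the question is harder. In
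models of the quantum spin Hall effect \cite{KM} the spin $S$ does not commute
with the Hamiltonian $H$. The proper spin current $\iu[H,X_1S]$ of \cite{SZXN}
then contains the torque $\iu[H,S]$, multiplied by the unbounded position $X_1$.

Marcelli, Panati and Tauber \cite{MPT} studied the \emph{Kubo-like terms} of the
response of this current. Let $P$ be the Fermi projection and let
$\Lambda_1,\Lambda_2$ be switch functions in the two coordinate directions. Set
\begin{equation}\label{eq:K}
\begin{gathered}
K(u,v):=\iu P\big[[P,u],[P,v]\big]P,\\
\Sigma:=K(X_1S,X_2),\qquad \G:=K(\Lambda_1S,\Lambda_2),\qquad \T:=K(S,X_2).
\end{gathered}
\end{equation}
For periodic, gapped, near-sighted Hamiltonians on $\Z^2$ they proved
\cite[Theorems 2.8 and 2.9]{MPT} that the spin torque response vanishes,
$\tau(\T)=0$, and that
\begin{equation}\label{eq:MPT}
\lim_{L\to\infty,\ L\text{ odd}}\Tr\big(\chi_{\{|x_1|\le L/2\}}\,\G\big)=\tau(\Sigma).
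\end{equation}
Here $\tau$ is the trace per unit volume. The left-hand side, a
\emph{directional principal value trace}, is the spin conductance, and the
right-hand side is the spin conductivity. They suggested that the result should
extend to ergodic random models and to Schr\"odinger operators, with
$\tau(\T)=0$ as the decisive condition.

To our knowledge, the later rigorous work on these coefficients has kept the bulk
periodic and gapped. The full spin conductivity of discrete and continuum
crystals was computed in \cite{MPTe}. Its lack of quantization was studied in
\cite{MU} and proved by Fresta and Marcelli \cite{FM}, who name the extension to
mobility gaps as a problem for future work. Qiu and Zhang \cite{QZ} proved a
bulk-interface correspondence for a related conductance. The review \cite{MM}
asks, as Question (Q$_3$), whether spin conductance and spin conductivity agree,
and answers it for the Kubo-like terms.

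Our results are the following. The first four hold for, or concern, a class of
models which includes both lattices and the continuum.
\begin{enumerate}[label=(\roman*)]
\item \emph{Periodicity is not needed} (Theorem~\ref{thm:det}). Under a mean
localization condition on $P$ one has $\tau(\T)=0$. With smooth macroscopic
cutoffs, the conductivity exists if and only if the conductance does, and then
they are equal.
\item \emph{The strip trace is a boundary term} (Theorem~\ref{thm:strip}). Up to
$o(1)$, the trace in \eqref{eq:MPT} is a spin-weighted Hall conductance measured
at the point $(L/2,0)$.
\item \emph{Ergodic models} (Theorem~\ref{thm:erg}). If $P$ has a finite second
moment, the conductivity equals $\tau(SK(X_1,X_2))$ almost surely. We prove
\eqref{eq:MPT} in the Ces\`aro sense and characterize when it holds literally.
\item \emph{Optimality} (Theorem~\ref{thm:opt}). The literal extension of
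\eqref{eq:MPT} is false for arbitrarily weak i.i.d.\ disorder, although
$\tau(\T)=0$ and $\tau(\Sigma)$ exists. The moment condition is sharp.
\item \emph{Beyond the Kubo-like terms} (Theorem~\ref{thm:full}). For gapped
discrete ergodic models, the full linear response coefficients also agree.
\end{enumerate}

The starting point is the \emph{reciprocity identity}
\begin{equation}\label{eq:rec}
\Tr\big(h\,K(fS,g)\big)=-\Tr\big(fS\,K(h,g)\big),
\end{equation}
where $f,g,h$ are functions of position and $h$ is a cutoff. On the left, the
torque contributes throughout the support of $h$. On the right, only the region
where $h$ varies contributes. A covering argument then gives absolute convergence
from a second moment alone, in place of the exponential decay used in \cite{MPT}.

Several ingredients come from earlier work. The second moment condition is that
of Bellissard, van Elst and Schulz-Baldes \cite{BES}. The passage from switch
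functions to position operators goes back to \cite{ASS}. The antisymmetry behind
\eqref{eq:rec} is familiar from Kitaev's treatment of the Chern number
\cite[Appendix C]{Ki}. The density in Definition~\ref{def:kernel} is a
spin-weighted form of the Chern marker \cite{BR}, and spin-weighted Berry
curvatures occur in the physics literature on the proper spin current \cite{XN}.

Section~\ref{sec:setting} contains the setting and the statements.
Sections~\ref{sec:machinery} and~\ref{sec:loc} develop the tools, and
Section~\ref{sec:proofs} contains the proofs. The counterexamples are built in
Appendix~\ref{app:examples}.

\section{Setting and main results}\label{sec:setting}

The configuration space $\X$ is either $\R^2$ with Lebesgue measure, or a locally
finite $\Z^2$-invariant subset of $\R^2$ with counting measure. Integrals in
$x,y$ refer to this measure, and integrals in $\xi$ to Lebesgue measure on
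$\R^2$. The Hilbert space is $L^2(\X;\C^N)$, and $S$ is a Hermitian $N\times N$
matrix with $\|S\|\le1$. The setting of \cite{MPT} is $\X=\Z^2$, $S=S_z$.

We write $|x|=\max(|x_1|,|x_2|)$, $Q_L=[-L/2,L/2)^2$ and $C_n=n+Q_1$, and
$\chi_n$ is the characteristic function of the cell $C_n$. For matrices,
$|\cdot|$ and $|\cdot|_1$ are the Hilbert--Schmidt and trace norms. For
operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For a function $F$ on
$\R^2$ we put $F_L(x)=F(x/L)$. The constants $C,c>0$ may change from line to line.

Throughout, $P$ is an orthogonal projection such that every $P\chi_n$ is
Hilbert--Schmidt. It has a kernel $P(x,y)$. For almost every $x$, the column
$\psi_x:=P(\cdot,x)$ is a map from $\C^N$ to $\operatorname{Ran}P$. Set
\begin{align*}
e_r(x)&:=\int_{|x-y|\ge r}(1+|x-y|^2)\,|P(x,y)|^2\di y,\\
\En(R)&:=\iint_{50|x-y|\ge\max(|x|,R)}|P(x,y)|^2\di x\di y .
\end{align*}

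\begin{definition}[Diagonal kernel]\label{def:kernel}
Let $u,v$ be commuting Hermitian multiplication operators. Assume that they are
bounded, or that they grow at most linearly and $e_0$ is locally integrable. Set
\[
k_{u,v}(x):=\iu\big((u\psi_x)^*P\,v\psi_x-(v\psi_x)^*P\,u\psi_x\big).
\]
For a multiplication operator $a$, put
$\Tr(aK(u,v)):=\int\tr(a\,k_{u,v})\di x$ whenever the integral converges
absolutely. The \textbf{spin marker} is $\cc(x):=\tr(S\,k_{X_1,X_2}(x))$.
\end{definition}

Since $K(u,v)=\iu P(uPv-vPu)P$, the matrix $k_{u,v}(x)$ is the diagonal kernel of
$K(u,v)$. Hence $\Tr(\chi_AK)$ is the usual trace of $\chi_AK\chi_A$ whenever
this operator is trace class. As usual,
$\tau(aK):=\lim_{L\to\infty}L^{-2}\Tr(\chi_{Q_L}aK)$, with $L$ odd.

\begin{assumption}\label{ass:L}
We use two localization conditions, one at a time.
\begin{enumerate}[label={\rm(L$_\arabic*$)}]
\item\label{L1} There are finite numbers $\epsilon(r)$, $r\ge0$, tending to $0$
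as $r\to\infty$, such that
$\limsup_{L\to\infty}L^{-2}\int_{LB}e_r\di x\le\epsilon(r)\operatorname{Area}(B)$
for every bounded nondegenerate rectangle $B$ with sides parallel to the axes.
\item\label{L2} $\En(1)<\infty$. By dominated convergence, $\En(R)\to0$ as
$R\to\infty$.
\end{enumerate}
\end{assumption}

Both conditions hold if $\X$ is discrete and $P$ is \emph{near-sighted}, that is,
$|P(x,y)|\le Ce^{-c|x-y|}$. By the Combes--Thomas estimate \cite{AW}, this covers
every gapped near-sighted Hamiltonian, periodic or not. Condition \ref{L2} also
holds under the bound $|P(x,y)|\le C(1+|x|)^\nu e^{-c|x-y|}$, which is typical of
a mobility gap \cite{EGS}.

\begin{definition}[Switch functions]
A \textbf{switch function} is a measurable $\Lambda\colon\R\to[0,1]$ which, for
some $R_0\ge1$, equals $0$ on $(-\infty,-R_0]$ and $1$ on $[R_0,\infty)$. We
regard $\Lambda_j$ as a function of $x_j$. Put
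\[
Y_\Lambda(t):=\sum_{b\in\Z}\big(\Lambda(t+b)-\Lambda(b)\big).
\]
We call $\Lambda_2$ \textbf{balanced} if $Y_{\Lambda_2}(x_2)-x_2$ is constant
on $\X$.
\end{definition}

On $\Z^2$ every switch function is balanced. On any $\X$, the ramps
$\Xi^{(M)}(t):=\min(1,\max(0,t/M))$ with $M\in\N$ are balanced.

\begin{theorem}[Equality without periodicity]\label{thm:det}
Assume \ref{L1}. Then $\tau(\T)=0$. Moreover, for $\sigma\in\R$ the following are
equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item The spin conductivity is $\sigma$: for every $\Phi\in C_c^1(\R^2)$,
\[
L^{-2}\Tr(\Phi_L\Sigma)\longrightarrow\sigma\int\Phi\di\xi\qquad(L\to\infty).
\]
\item The macroscopic spin conductance is $\sigma$: for all $C^1$ switch
functions $\Lambda_1,\Lambda_2$ and every $\Phi\in C^1_c(\R^2)$ equal to $1$ on
$\supp\Lambda_1'\times\supp\Lambda_2'$,
\[
\Tr\big(\Phi_L\,K((\Lambda_1)_LS,(\Lambda_2)_L)\big)\longrightarrow\sigma .
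\]
\item The spin marker has mean $\sigma$: for every $\Psi\in C_c(\R^2)$,
\[
L^{-2}\int\Psi_L\,\cc\di x\longrightarrow\sigma\int\Psi\di\xi .
\]
\end{enumerate}
\end{theorem}

Next we keep the switch functions fixed, as in \eqref{eq:MPT}. Let
$\theta_a:=\chi_{\{x_1\ge a\}}$ and
\[
I(a):=\Tr\big((\theta_{-a}-\theta_a)\,\G\big)\quad(a>0),\qquad
\gamma(a):=\Tr\big(S\,K(\theta_a,\Lambda_2)\big)\quad(a\in\R).
\]
The left-hand side of \eqref{eq:MPT} is the limit of $I(L/2)$.

\begin{theorem}[Asymptotics of the strip trace]\label{thm:strip}
Assume \ref{L2}, and let $\Lambda_1,\Lambda_2$ be switch functions with a common
$R_0$. The integrals defining $I(a)$ and $\gamma(a)$ converge absolutely, and
\[
|I(a)-\gamma(a)|\le C\,\En(a)\qquad\text{for }a>2R_0,
\]
with an absolute constant $C$. In particular, the asymptotic behaviour of $I$
does not depend on $\Lambda_1$.
\end{theorem}

\begin{definition}[Ces\`aro spin conductance]
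Whenever the limit exists,
\[
G_K(\Lambda_2):=\lim_{A\to\infty}\frac1A\int_0^AI(a)\di a
=\lim_{A\to\infty}\Tr\big((1-|X_1|/A)_+\,\G\big).
\]
\end{definition}

We now turn to random models.

\begin{assumption}\label{ass:E}
Let $(T_n)_{n\in\Z^2}$ be an ergodic measure-preserving action on a probability
space $(\Omega,\mathbb P)$, and let $\omega\mapsto P_\omega$ be measurable.
\begin{enumerate}[label={\rm(E$_\arabic*$)}]
\item\label{E1} $P_{T_n\omega}=U_n^*P_\omega U_n$, where
$(U_n\phi)(x)=\mathsf u_n(x)\phi(x-n)$ and the $\mathsf u_n(x)$ are unitary
matrices commuting with $S$.
\item\label{E2} $\EE\int_{C_0}\int(1+|x-y|^2)\,|P_\omega(x,y)|^2\di y\di x<\infty$.
\end{enumerate}
\end{assumption}

Magnetic translations are allowed, and periodic models correspond to a one-point
space $\Omega$. Condition \ref{E2} is the standard hypothesis for the
Kubo--St\v reda formula. It holds in spectral gaps and in the usual regions of
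localization, on the lattice \cite{BES,AG} and in the continuum \cite{BGKS}. We
write $T_1=T_{(1,0)}$, $T_2=T_{(0,1)}$ and
\[
\sigma_K:=\EE\int_{C_0}\cc\di x,\qquad \sigma_K^\square:=\EE\Tr(\chi_0\Sigma).
\]
Thus $\sigma_K=\tau(SK(X_1,X_2))$ almost surely. If $\X=\Z^2$, then
$\sigma_K^\square=\sigma_K$ by Lemma~\ref{lem:average}.

\begin{theorem}[Ergodic models]\label{thm:erg}
Let Assumption~\ref{ass:E} hold. Then \ref{L1} and \ref{L2} hold almost surely,
and the following statements are true.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Almost surely, $\tau(\T)=0$ and {\rm(a)--(c)} of Theorem~\ref{thm:det}
hold with $\sigma=\sigma_K$.
\item For each $\Lambda_2$, almost surely $G_K(\Lambda_2)$ exists, is finite and
is independent of $\Lambda_1$. If $\Lambda_2$ is balanced, then
$\EE\,G_K(\Lambda_2)=\sigma_K$. If in addition $T_1$ is ergodic, then
\[
G_K(\Lambda_2)=\sigma_K\qquad\text{almost surely.}
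\]
Whether or not $T_1$ is ergodic, $G_K(\Xi^{(M)})\to\sigma_K$ almost surely as
$M\to\infty$.
\item Let $L\to\infty$ through odd integers. If $T_1$ is ergodic, the set of real
limit points of $I(L/2)$ is almost surely the support of the law of
$\gamma(1/2)$. For balanced $\Lambda_2$ this law has mean $\sigma_K^\square$. If
$T_2$ is ergodic, then
\begin{equation}\label{eq:sharp}
L^{-2}\Tr(\chi_{Q_L}\Sigma)\longrightarrow\sigma_K^\square\qquad\text{in }L^1(\Omega).
\end{equation}
\item Let $\X=\Z^2$, let $\omega=(\omega_p)_{p\in\Z^2}$ be an i.i.d.\ field, and
let $P_\omega=\chi_{(-\infty,\mu)}(H_\omega)$ with $H_\omega$ covariant and
uniformly bounded. Suppose that $H_\omega(m,n)$ vanishes for $|m-n|>r_0$ and
depends only on the $\omega_p$ with $|p-m|\le r_0$. Suppose also that, for some
$\kappa\in(0,1)$,
\begin{equation}\label{eq:FM}
\sup_{\eta\ne0}\EE\,\big|(H_\omega-\mu-\iu\eta)^{-1}(m,n)\big|^\kappa\le Ce^{-c|m-n|}.
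\end{equation}
Then $\tau(\Sigma)=\sigma_K$ almost surely.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $\X=\Z^2$, $S=S_z$ and $\mu=0$. Let $H_0$ be a periodic, finite-range,
time-reversal symmetric Hamiltonian which commutes with $S_z$, has $0$ in a
spectral gap, and has spin conductivity $\sigma_0\ne0$. Every norm neighbourhood
of $H_0$ contains ergodic time-reversal symmetric families, with the same range
and spectrum as $H_0$, of each of the following kinds.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The hypotheses of Theorem~\ref{thm:erg}(4) hold, but for every choice of
switch functions $I(L/2)$ almost surely has no limit.
\item $I(L/2)$ converges, but the limit is a non-constant random variable, which
almost surely changes when $\Lambda_2$ is shifted by one site.
\item $L^{-2}\Tr(\chi_{Q_L}\Sigma)$ does not converge in probability.
\end{enumerate}
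The moment condition is sharp as well.
\begin{enumerate}[label={\rm(\arabic*)},start=4]
\item Let $W\ge0$ be nondecreasing with $W(r)=o(r^2)$. There is an ergodic family
of uniformly near-sighted Hamiltonians commuting with $S_z$ such that
$\EE\sum_nW(|n|)\,|P_\omega(0,n)|^2<\infty$, but $I(a)/\sigma_0\to+\infty$ almost
surely for every choice of switch functions.
\end{enumerate}
\end{theorem}

One may take for $H_0$ the Kane--Mele model without Rashba term, in its
topological phase.

Finally we consider the full linear response. Let $\X$ be discrete. Let
$H_\omega$ be covariant as in \ref{E1} and uniformly near-sighted, and let $\mu$
have a positive distance, uniform in $\omega$, from its spectrum. Put
\begin{gather*}
\Pi(g):=\frac{\iu}{2\pi}\oint(H-z)^{-1}g\,(H-z)^{-1}\di z,\\
\widetilde K(f,g):=\tfrac12\big(\iu[H,fS]\,\Pi(g)+\Pi(g)\,\iu[H,fS]\big),
\end{gather*}
where the contour encircles the spectrum below $\mu$ counterclockwise. The
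operator $\Pi(g)$ is the first-order change of $P$ under $H\mapsto H-\eps g$, and
$\Pi(X_2)$ is the operator $\Pi_1$ of \cite{MPTe}. So $\widetilde K(f,g)$ is the
full response of the proper spin current. The conventional spin conductivity is
\[
\sigma_\conv:=\tau\Big(\tfrac12\big(\iu[H,X_1]S+S\,\iu[H,X_1]\big)\Pi(X_2)\Big).
\]

\begin{theorem}[Full linear response]\label{thm:full}
In this setting, almost surely
\[
L^{-2}\Tr\big(\Phi_L\widetilde K(X_1,X_2)\big)\longrightarrow\sigma_\conv\int\Phi\di\xi
\qquad\text{for all }\Phi\in C_c^1(\R^2).
\]
Theorem~\ref{thm:erg}(2) holds with $\G$ and $\sigma_K$ replaced by
$\widetilde K(\Lambda_1,\Lambda_2)$ and $\sigma_\conv$. For periodic $H$ on
$\Z^2$, the analogue of \eqref{eq:MPT} holds for $\widetilde K$ with sharp
cutoffs, and both sides equal $\sigma_\conv$.
\end{theorem}

\begin{remark}
We add some comments on the scope of these results.
\begin{enumerate}[label=(\roman*)]
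\item Suppose that $T_1$ is ergodic, as it is for any mixing disorder. By
Theorem~\ref{thm:erg}(3), the principal value trace of \cite{MPT} exists if and
only if $\gamma(1/2)$ is almost surely constant. Otherwise the strip traces
fluctuate forever.
\item In the periodic case $\gamma(1/2)$ is constant and \eqref{eq:sharp} is an
ordinary limit. Thus \eqref{eq:MPT} holds literally for all periodic models with
\ref{E2}, including gapped Schr\"odinger operators, if $\Lambda_2$ is balanced.
For $\X=\Z^2$ and near-sighted $P$ this is the theorem of \cite{MPT}.
\item Balancedness cannot be dropped (Remark~\ref{rem:balanced}). A possible
dependence on $\Lambda_2$ in periodic media was pointed out in \cite{QZ}.
\item With sharp cutoffs and several sites per cell, the proper and conventional
conductivities are identified in \cite{MPTe,FM} under a rotational symmetry. By
Theorem~\ref{thm:full}, no symmetry is needed if the cutoff is smooth.
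\item We take the linear response formulas as definitions and do not derive them
from the dynamics. The full response in a mobility gap, or in the continuum, is
not treated here.
\end{enumerate}
\end{remark}

\section{Machinery: diagonal kernels and reciprocity}\label{sec:machinery}

The map $(u,v)\mapsto k_{u,v}$ is real-bilinear and antisymmetric. Since
$P\psi_x=\psi_x$, we have $k_{1,v}=0$. Hence, for all $\alpha,\beta\in\R$,
\begin{equation}\label{eq:bound}
k_{u,v}(x)=k_{u-\alpha,v-\beta}(x),\qquad
|k_{u,v}(x)|_1\le2\,\|(u-\alpha)\psi_x\|_2\,\|(v-\beta)\psi_x\|_2 .
\end{equation}
In particular $|\cc|\le2e_0$ and $|\tr k_{S,X_2}|\le2e_0$. We also use that
$\int_B\|A\psi_x\|_2^2\di x=\|AP\chi_B\|_2^2$.

\begin{remark}[Truncation]\label{rem:trunc}
Suppose that $u_M\to u$ and $v_M\to v$ pointwise, with
$|u_M(y)|,|v_M(y)|\le C(1+|y|)$. Then $k_{u_M,v_M}(x)\to k_{u,v}(x)$ wherever
$e_0(x)<\infty$, with the bound $C(1+|x|)^2e_0(x)$. If $e_0$ is locally
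integrable, we may therefore pass to the limit in integrals over bounded sets.
Under \ref{E2} we may also do so in their expectations.
\end{remark}

\begin{lemma}[Reciprocity]\label{lem:rec}
Let $f,g,h$ be real functions, with $h$ bounded and of bounded support. Then
\eqref{eq:rec} holds in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $f$ and $g$ are bounded;
\item $f$ is bounded and of bounded support, $g$ grows at most linearly, and
$e_0$ is locally integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $A=PhP$, $B=PfSP$ and $D=PgP$. Then $K(fS,g)=\iu[B,D]$ and
$K(h,g)=\iu[A,D]$. The operator $A=\int h(x)\psi_x\psi_x^*\di x$ is trace class,
so the left-hand side of \eqref{eq:rec} is $\iu\Tr(A[B,D])$. By cyclicity this
equals $-\iu\Tr(B[A,D])$.

If $Z=PZP$ is trace class, then $\int|\psi_x^*Z\psi_x|_1\di x$ is finite and
$\int\tr(fS\,\psi_x^*Z\psi_x)\di x=\Tr(BZ)$. Indeed, $\psi_x^*\phi=\phi(x)$ for
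$\phi\in\operatorname{Ran}P$, and one expands $Z$ in rank-one operators. Taking
$Z=\iu[A,D]$ gives the right-hand side of \eqref{eq:rec}.

(ii) Apply (i) to $g\chi_{Q_M}$ and use Remark~\ref{rem:trunc}.
\end{proof}

For slowly varying functions, the right-hand side of \eqref{eq:rec} can be
expressed through the marker. We write
$\{\Phi,V\}=\partial_1\Phi\,\partial_2V-\partial_2\Phi\,\partial_1V$.

\begin{proposition}\label{prop:macro}
Assume \ref{L1}. Let $\Phi\in C_c^1(\R^2)$, and let $F,V\in C^1(\R^2)$ have
bounded gradients. Then, as $L\to\infty$,
\[
\Tr\big(\Phi_LK(F_LS,V_L)\big)=-L^{-2}\int\big(F\{\Phi,V\}\big)_L\,\cc\di x+o(1).
\]
\end{proposition}

\begin{proof}
Choose $M\ge1$ with $\supp\Phi\subset\{|\xi|\le M\}$, and let
$B=\{|y|\le2ML\}$. Split $F_L=F_L\chi_B+F_L\chi_{B^c}$.

If $|x|\le ML$ and $y\notin B$, then $|x-y|\ge|y|/2\ge ML$, and so
$|F_L(y)|\le C|x-y|/L$. By \eqref{eq:bound} with $\alpha=0$ and $\beta=V_L(x)$,
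the contribution of $F_L\chi_{B^c}$ is at most
$CL^{-2}\int_{|x|\le ML}(e_{ML}\,e_0)^{1/2}\di x$. This tends to $0$ by the
Cauchy--Schwarz inequality and \ref{L1}.

By Lemma~\ref{lem:rec}(ii), the contribution of $F_L\chi_B$ is
$-\int_BF_L\tr(S\,k_{\Phi_L,V_L})\di x$. For $x\in B$ write
\[
L\big(V_L(y)-V_L(x)\big)=\nabla V(x/L)\cdot(y-x)+\rho(x,y).
\]
We always have $|\rho|\le C|x-y|$. For fixed $r$ and $|x-y|\le r$ we have
$|\rho|\le o(1)|x-y|$, uniformly in $x\in B$. Hence
$\|\rho(x,\cdot)\psi_x\|_2\le o(1)\,e_0(x)^{1/2}+Ce_r(x)^{1/2}$. The same holds
for $\Phi$. By bilinearity, antisymmetry and \eqref{eq:bound},
\[
\big|L^2k_{\Phi_L,V_L}(x)-\{\Phi,V\}(x/L)\,k_{X_1,X_2}(x)\big|_1
\le o(1)\,e_0(x)+C\big(e_0(x)e_r(x)\big)^{1/2}.
\]
The function $F_L$ is bounded on $B$, uniformly in $L$. Integrate over $B$ and
use \ref{L1}, letting first $L\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Localization properties of the Fermi projection}\label{sec:loc}

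The next estimate replaces the trace class bounds of \cite{EGS,MPT}.

\begin{lemma}\label{lem:loc}
Let $R\ge1$, let $A\subset\X$ be measurable, and let $u,v$ be commuting Hermitian
multiplication operators of norm at most $1$. Suppose that, for every $x\in A$,
at least one of $u,v$ is a constant scalar on
$\{y:|y-x|\le\frac14\max(|x|,R)\}$. Then
\[
\int_A|k_{u,v}|_1\di x\le C\,\En(R),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $\varrho(x)=\max(|x|,R)$ and $\delta_j=2^jR/20$ for $j\ge0$. Cut the shell
$\{20\delta_j\le\varrho<40\delta_j\}$ into at most $80^2$ pieces of diameter at
most $\delta_j$. Let $B$ be a piece which meets $A$, and let $B',B''$ be its
neighbourhoods of radii $\delta_j$ and $2\delta_j$. By hypothesis one of the two
functions, say $v$, equals a constant $\beta$ on $B''$. Then $v-\beta$ is
supported outside $B''$ and has norm at most $2$. The definition of $k_{u,v-\beta}$
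and the Cauchy--Schwarz inequality give
\[
\int_B|k_{u,v}|_1\di x\le4\,\|\chi_{(B'')^c}PuP\chi_B\|_2\,\|\chi_{(B'')^c}P\chi_B\|_2 .
\]
Inserting $\chi_{B'}+\chi_{(B')^c}$ next to $u$, we find
\[
\|\chi_{(B'')^c}PuP\chi_B\|_2\le\|\chi_{(B'')^c}P\chi_{B'}\|_2+\|\chi_{(B')^c}P\chi_B\|_2 .
\]
It follows that
\[
\int_B|k_{u,v}|_1\di x\le8\iint_{x\in B',\ |x-y|\ge\delta_j}|P(x,y)|^2\di x\di y .
\]
On $B'$ we have $19\delta_j\le\varrho\le41\delta_j$. So the last domain of
integration lies in that of $\En(R)$, and each $x$ belongs to at most
$2\cdot80^2$ of the sets $B'$. Summing over the pieces proves the lemma.
\end{proof}

Let $\Lambda_1,\Lambda_2$ be switch functions with a common $R_0$. If
$|x|\ge2R_0$ and $|x_j|=|x|$, then $\Lambda_j$ is constant within distance
$|x|/4$ of $x$. Lemma~\ref{lem:loc} and \eqref{eq:bound} therefore give
\begin{equation}\label{eq:summable}
\int|k_{\Lambda_1,\Lambda_2}|_1\di x\le C\,\En(2R_0)+2\int_{|x|\le2R_0}\|\psi_x\|_2^2\di x .
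\end{equation}

We now impose Assumption~\ref{ass:E}. For real functions $u,v$ of at most linear
growth, set $\sigma(u,v):=\EE\int_{C_0}\tr(S\,k_{u,v})\di x$, so that
$\sigma_K=\sigma(X_1,X_2)$. By \ref{E1},
\begin{equation}\label{eq:cov}
\tr\big(S\,k^{T_n\omega}_{u,v}(x)\big)=\tr\big(S\,k^{\omega}_{u(\cdot-n),v(\cdot-n)}(x+n)\big),
\end{equation}
and the same relation holds for $\tr k_{uS,v}$.

We use the multiparameter ergodic theorem \cite[Chapter 6]{Kr} in the following
form. If $Z\in L^1(\Omega)$, then almost surely and in $L^1$,
\begin{equation}\label{eq:Wiener}
L^{-2}\sum_{n\in LB\cap\Z^2}Z\circ T_n\longrightarrow\operatorname{Area}(B)\,\EE Z
\end{equation}
for all rectangles $B$ as in \ref{L1}.

\begin{lemma}\label{lem:as}
Under Assumption~\ref{ass:E}, $\EE\,\En(1)<\infty$, and \ref{L1} and \ref{L2}
hold almost surely.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Wiener} to $Z=\int_{C_0}e_r\di x$ for integer $r$, and recall
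that $e_r$ is nonincreasing in $r$. This gives \ref{L1} with
$\epsilon(r)=\EE\int_{C_0}e_{\lfloor r\rfloor}\di x$, which tends to $0$ by
\ref{E2}. Next, by covariance,
\[
\EE\,\En(1)\le\EE\int_{C_0}\int\#\{n\in\Z^2:|x+n|\le50|x-y|\}\,|P(x,y)|^2\di y\di x .
\]
The cardinality is at most $C(1+|x-y|^2)$, so this is finite.
\end{proof}

The following lemma passes from switch functions to position operators, as in
\cite{ASS} and \cite[Appendix B]{MPT}. Let $\hat X_1:=\sum_nn_1\chi_n$ be the
position of the cell. It equals $Y_{\theta_{1/2}}(X_1)$, and it equals $X_1$ if
$\X=\Z^2$.

\begin{lemma}\label{lem:average}
Under Assumption~\ref{ass:E}, $\Tr(SK(\Lambda_1,\Lambda_2))$ is integrable and
\[
\EE\Tr\big(SK(\Lambda_1,\Lambda_2)\big)=\sigma\big(Y_{\Lambda_1}(X_1),Y_{\Lambda_2}(X_2)\big).
\]
Moreover, $\sigma_K^\square=\sigma(\hat X_1,X_2)$.
\end{lemma}

\begin{proof}
Integrability follows from \eqref{eq:summable} and Lemma~\ref{lem:as}. By
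\eqref{eq:cov} and \eqref{eq:bound}, the cells $C_n$ with $|n|\le M$ contribute
$\sigma(u_M,v_M)$ to the expectation, where
$u_M(y)=\sum_{|b|\le M}(\Lambda_1(y_1+b)-\Lambda_1(b))$ and $v_M$ is defined
likewise from $\Lambda_2$. These sums have at most $C(1+|y|)$ nonzero terms, and
they converge pointwise to $Y_{\Lambda_1}(y_1)$ and $Y_{\Lambda_2}(y_2)$. Now use
Remark~\ref{rem:trunc}.

For the second claim, Remark~\ref{rem:trunc}, Lemma~\ref{lem:rec}(ii) and
covariance give
\begin{align*}
\sigma_K^\square&=-\lim_{M\to\infty}\sum_{|n|\le M}\EE\Tr\big(\chi_nX_1S\,K(\chi_0,X_2)\big)\\
&=-\lim_{M\to\infty}\sum_{|n|\le M}\EE\Tr\big(\chi_0(X_1+n_1)S\,K(\chi_{-n},X_2)\big).
\end{align*}
Since $\sum_n\chi_{-n}=1$, $k_{1,X_2}=0$ and $\sum_nn_1\chi_{-n}=-\hat X_1$, the
limit is $\sigma(\hat X_1,X_2)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:det}}
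Proposition~\ref{prop:macro} with $F=1$ and $V=\xi_2$ gives
$L^{-1}\Tr(\Phi_L\T)=O(1)$. Choose $0\le\Phi\le1$ equal to $\chi_{Q_1}$ outside a
frame of area $\delta$, made of four rectangles. Since $|\tr k_{S,X_2}|\le2e_0$,
condition \ref{L1} yields
\[
\limsup_{L\to\infty}L^{-2}|\Tr(\chi_{Q_L}\T)|\le2\epsilon(0)\delta .
\]
As $\delta$ is arbitrary, $\tau(\T)=0$.

Assume (c). Proposition~\ref{prop:macro} and an integration by parts give
\[
\Tr\big(\Phi_LK(F_LS,V_L)\big)\longrightarrow-\sigma\int F\{\Phi,V\}\di\xi=\sigma\int\Phi\{F,V\}\di\xi .
\]
The choice $(F,V)=(\xi_1,\xi_2)$ gives (a), and $(F,V)=(\Lambda_1,\Lambda_2)$
gives (b).

For the converses, consider the signed measures
$\nu_L(\Psi)=L^{-2}\int\Psi_L\cc\di x$. By \ref{L1} they are bounded on compact
sets as $L\to\infty$, and every vague limit point has the form $m(\xi)\di\xi$
with $|m|\le2\epsilon(0)$. It suffices to show that $m=\sigma$.

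Assume (a). By Proposition~\ref{prop:macro},
\[
-\int m\,\xi_1\partial_1\Phi\di\xi=\sigma\int\Phi\di\xi=-\sigma\int\xi_1\partial_1\Phi\di\xi
\]
for all $\Phi$. Thus $\xi_1(m-\sigma)$ does not depend on $\xi_1$. It is bounded
by $C|\xi_1|$, so it vanishes.

Assume (b). Let $\alpha,\beta\in C_c(\R)$ be nonnegative with integral $1$. Take
$\Lambda_2'=\beta$, and let $\supp\Lambda_1'$ lie to the left of $\supp\alpha$.
Take $\Phi(\xi)=\varphi(\xi_1)\tilde\varphi(\xi_2)$ as follows. The function
$\tilde\varphi$ equals $1$ on $\supp\beta$. The function $\varphi$ rises from $0$
to $1$ in the region where $\Lambda_1=0$, and afterwards satisfies
$\varphi'=-\alpha$. Then $-\Lambda_1\{\Phi,\Lambda_2\}=\alpha(\xi_1)\beta(\xi_2)$,
so $\int\alpha(\xi_1)\beta(\xi_2)\,m\di\xi=\sigma$. Since $\alpha$ and $\beta$
are arbitrary, $m=\sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:strip}}
The integral defining $\gamma(a)$ converges by \eqref{eq:summable}. Far from the
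origin in the strip $|x_1|\le a$ we have $|x_2|=|x|$, so Lemma~\ref{lem:loc}
applies to $(\Lambda_1S,\Lambda_2)$ there. Hence the integral defining $I(a)$
converges as well.

Put $h=\theta_{-a}-\theta_a$ and $h_M=h\chi_{\{|x_2|<M\}}$, with
$M>4\max(a,R_0)$. We apply Lemma~\ref{lem:loc} to $(h-h_M,\Lambda_2)$, with
$A=\X$ and $R=M/2$. If $|x|\le R$, or if $|x_1|=|x|>R$, then $h-h_M$ vanishes on
the required neighbourhood of $x$. If $|x_2|=|x|>R$, then $\Lambda_2$ is constant
on it. Therefore
\[
\int|k_{h-h_M,\Lambda_2}|_1\di x\le C\En(M/2)\longrightarrow0\qquad(M\to\infty).
\]
So we may let $M\to\infty$ in Lemma~\ref{lem:rec}(i) for $h_M$. This gives
$I(a)=-\Tr(\Lambda_1S\,K(h,\Lambda_2))$, that is,
\[
I(a)-\gamma(a)=\int(\Lambda_1-1)\tr(S\,k_{\theta_a,\Lambda_2})\di x
-\int\Lambda_1\tr(S\,k_{\theta_{-a},\Lambda_2})\di x .
\]

Let $a>2R_0$. The first integrand is supported in $A=\{x_1\le R_0\}$, and we
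apply Lemma~\ref{lem:loc} with $R=a$. Let $x\in A$. If $|x|\le a$, then
$\theta_a=0$ on the required neighbourhood, since $R_0+a/4<a$. If $|x_1|=|x|>a$,
then $x_1<-a$, and again $\theta_a=0$ there. If $|x_2|=|x|>a$, then $\Lambda_2$
is constant there. So the first integral is at most $C\En(a)$ in modulus. The
second is treated in the same way, with $A=\{x_1\ge-R_0\}$. \qed

\subsection{Proof of Theorem~\ref{thm:erg}}
Conditions \ref{L1} and \ref{L2} were proved in Lemma~\ref{lem:as}.

\smallskip\noindent\textbf{Part (1).}
By \eqref{eq:cov}, $\cc_\omega(x+n)=\cc_{T_n\omega}(x)$. Apply \eqref{eq:Wiener}
to $\int_{C_0}\cc\di x$ and to $\int_{C_0}|\cc|\di x$, and approximate
$\Psi\in C_c(\R^2)$ uniformly by step functions. This proves (c) with
$\sigma=\sigma_K$, and Theorem~\ref{thm:det} gives the rest.

\smallskip\noindent\textbf{Part (2).}
By \eqref{eq:cov},
\begin{equation}\label{eq:stat}
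\gamma_\omega(a+1)=\gamma_{T_1\omega}(a).
\end{equation}
By \eqref{eq:summable}, $\sup_{0\le a\le1}|\gamma(a)|$ has an integrable
majorant. Put $\Gamma=\int_0^1\gamma(a)\di a$, and let $\mathcal I$ be the
$\sigma$-algebra of $T_1$-invariant events. Birkhoff's theorem and
Theorem~\ref{thm:strip} show that, almost surely and for every $\Lambda_1$,
\[
G_K(\Lambda_2)=\lim_{A\to\infty}\frac1A\int_0^A\gamma(a)\di a=\EE[\Gamma\mid\mathcal I].
\]
Since $\int_0^1Y_{\theta_a}(t)\di a=t$, Lemma~\ref{lem:average} gives
$\EE\Gamma=\sigma(X_1,Y_{\Lambda_2}(X_2))$. This is $\sigma_K$ if $\Lambda_2$ is
balanced. If $T_1$ is ergodic, the conditional expectation is constant.

Finally, $\Xi^{(M)}=M^{-1}\sum_{b=0}^{M-1}\Xi^{(1)}(\cdot-b)$. By linearity and
covariance,
\[
G_K(\Xi^{(M)})=\frac1M\sum_{b=0}^{M-1}G_K(\Xi^{(1)})\circ T_2^b .
\]
By Birkhoff's theorem this converges almost surely. The limit has mean $\sigma_K$
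and is invariant under both $T_1$ and $T_2$, so it equals $\sigma_K$.

\smallskip\noindent\textbf{Part (3).}
Write $L=2\ell+1$. By Theorem~\ref{thm:strip} and \eqref{eq:stat},
$I(L/2)=\gamma_{T_1^\ell\omega}(1/2)+o(1)$. Almost surely, an ergodic stationary
sequence stays in the support of its law and visits infinitely often every
rational open interval which meets that support. This identifies the limit
points. For balanced $\Lambda_2$, Lemma~\ref{lem:average} gives
$\EE\gamma(1/2)=\sigma(\hat X_1,X_2)=\sigma_K^\square$.

To prove \eqref{eq:sharp}, put $s=\Tr(\chi_0\Sigma)$ and $t=\Tr(\chi_0\T)$. Both
are integrable, and
\begin{equation}\label{eq:st}
\Tr(\chi_m\Sigma)=s\circ T_m+m_1\,t\circ T_m .
\end{equation}
We show that $t$ is a discrete divergence. Let
\[
w_n:=\Tr\big(\chi_0K(\chi_nS,X_2)\big)=-2\im\Tr\big(\chi_0P\chi_nS\,PX_2P\chi_0\big).
\]
Then $|w_n|\le2\|\chi_nP\chi_0\|_2\|\chi_nPX_2P\chi_0\|_2$. By the
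Cauchy--Schwarz inequality,
\[
\sum_n(1+|n|)\,|w_n|\le C\int_{C_0}e_0\di x\in L^1(\Omega).
\]
By Remark~\ref{rem:trunc}, $t=\sum_nw_n$. By covariance and
Lemma~\ref{lem:rec}(ii),
\[
\sum_nw_n\circ T_{-n}=-\sum_n\Tr\big(\chi_0S\,K(\chi_{-n},X_2)\big)=0 .
\]
Thus $t=\sum_n(w_n-w_n\circ T_{-n})$. Telescope the $n$-th difference along a
shortest lattice path from $-n$ to $0$, which has at most $2|n|$ steps. We obtain
$j_1,j_2\in L^1(\Omega)$ with
\[
t=(j_1\circ T_1-j_1)+(j_2\circ T_2-j_2).
\]
Summation by parts now gives
\begin{equation}\label{eq:parts}
\begin{aligned}
\frac1{L^2}\sum_{|m|\le\ell}m_1\,t\circ T_m
={}&\frac{\ell}{L^2}\sum_{|b|\le\ell}\big(j_1\circ T_{(\ell+1,b)}+j_1\circ T_{(-\ell,b)}\big)\\
&-\frac1{L^2}\sum_{|m|\le\ell,\ m_1\neq-\ell}j_1\circ T_m\\
&+\frac1{L^2}\sum_{|b|\le\ell}b\,\big(j_2\circ T_{(b,\ell+1)}-j_2\circ T_{(b,-\ell)}\big).
\end{aligned}
\end{equation}
The second line tends to $-\EE j_1$, almost surely and in $L^1$. If $T_2$ is
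ergodic, the first line tends to $\EE j_1$ in $L^1$. This follows from the mean
ergodic theorem, because $T_1$ preserves the $L^1$ norm.

The third line tends to $0$ in $L^1$. Indeed, the operators
$Z\mapsto L^{-2}\sum_{|b|\le\ell}b\,Z\circ T_1^b$ are uniformly bounded on $L^1$.
They annihilate $T_1$-invariant functions, and they are $O(1/L)$ on each function
of the form $Z\circ T_1-Z$. These two classes span a dense subspace.

So \eqref{eq:parts} tends to $0$ in $L^1$. Together with \eqref{eq:st} and
\eqref{eq:Wiener} for $s$, this proves \eqref{eq:sharp}.

\smallskip\noindent\textbf{Part (4).}
It suffices to show that the first and third lines of \eqref{eq:parts} converge
almost surely. We begin with an interpolation argument from \cite{AG}. Write
$\Res=(H_\omega-\mu-\iu\eta)^{-1}$. By \eqref{eq:FM} and Fatou's lemma, $\mu$ is
almost surely not an eigenvalue. Hence
$P=\frac12-\frac1{2\pi}\int_\R\Res\di\eta$, as a strong principal value.

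Let $\omega'$ be obtained from $\omega$ by resampling the $\omega_p$ with
$|p|>R$, and let primes denote the corresponding operators. Put
$b(\eta)=\min(|\eta|^{-1},\eta^{-2})$. The off-diagonal entries of $\Res$ and all
entries of $\Res-\Res'$ are bounded by $Cb(\eta)$, and $b^{1-\kappa/2}$ is
integrable. The entries of $H'-H$ vanish in the rows $|p|\le R-r_0$. So the
identity $\Res-\Res'=\Res(H'-H)\Res'$, the Cauchy--Schwarz inequality and
\eqref{eq:FM} give
\[
\EE\,|(\Res-\Res')(m,n)|^{\kappa/2}\le Ce^{-cR}\qquad\text{for }|m|,|n|\le R/2 .
\]
We use $|z|\le(Cb)^{1-\kappa/2}|z|^{\kappa/2}$ for these entries $z$ and
integrate in $\eta$. This yields
\[
\EE|P(m,n)|\le Ce^{-c|m-n|},\qquad \EE|(P-P')(m,n)|\le Ce^{-cR},
\]
the first for all $m,n$ and the second for $|m|,|n|\le R/2$. The entries are
bounded, so both estimates hold in every $L^q(\Omega)$, $q<\infty$, with a
smaller $c$.

Let $j$ be $j_1$ or $j_2$. It is a series over $(n,p)$ of the terms
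$-2p_2\im\tr(P(0,n)SP(n,p)P(p,0))$, each taken with at most $2|n|$ signed
translates of length at most $|n|$. The total contribution of $(n,p)$ is
$O(e^{-c(|n|+|p|)})$ in $L^4$. Cutting the series at $|n|,|p|\le R/4$, we obtain
$\|j(\omega)-j(\omega')\|_{L^4}\le Ce^{-cR}$.

Let $j^R$ be the conditional expectation of $j$ given $(\omega_p)_{|p|\le R}$,
and let $j^{-1}=\EE j$. The differences $d_R=j^R-j^{R-1}$ are centred, and
$\|d_R\|_{L^4}\le Ce^{-cR}$. The translates of $d_R$ along a lattice line split
into $2R+1$ families of independent variables. Hence, for weights $|a_b|\le1$
and $i=1,2$,
\[
\Big\|\sum_{|b|\le\ell}a_b\,(j-\EE j)\circ T_i^b\Big\|_{L^4}
\le C\sqrt L\sum_{R\ge0}(2R+1)\|d_R\|_{L^4}\le C\sqrt L .
\]
So the first and third lines of \eqref{eq:parts} differ from their means by
$O(L^{-1/2})$ in $L^4$. Since $\sum_LL^{-2}<\infty$, the Borel--Cantelli lemma
gives almost sure convergence. \qed

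\subsection{Proof of Theorem~\ref{thm:full}}
The contour formula gives $\Pi(1)=0$ and $[H,\Pi(g)]=[g,P]$. Put
\[
q_{h,g}(x):=\re\tr\big(S\,\Pi(g)\,\iu[H,h]\big)(x,x).
\]
By the Combes--Thomas estimate,
\begin{equation}\label{eq:q}
q_{h,g}(x)=\sum_{y,z}\mathsf q_x(y,z)\,h(y)g(z),\qquad
|\mathsf q_x(y,z)|\le Ce^{-c(|x-y|+|x-z|)}.
\end{equation}
Moreover $q_{1,g}=q_{h,1}=0$, and $q$ is covariant as in \eqref{eq:cov}.

Let $h$ be finitely supported, and let $f,g$ grow at most linearly. All the
following sums then converge absolutely, and
\begin{align*}
\Tr\big(h\,\iu[H,fS]\,\Pi(g)\big)&=\iu\Tr\big(fS\,(\Pi(g)hH-H\Pi(g)h)\big)\\
&=-\Tr\big(fS\,\Pi(g)\,\iu[H,h]\big)-\iu\Tr\big(fS\,[g,P]\,h\big).
\end{align*}
The last trace vanishes, because $[g,P](x,x)=0$. Taking real parts, we obtain the
reciprocity identity
\begin{equation}\label{eq:rec2}
\Tr\big(h\widetilde K(f,g)\big)=-\sum_xf(x)\,q_{h,g}(x).
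\end{equation}
Cyclicity of $\tau$ on covariant near-sighted operators gives
$\EE\sum_{x\in C_0}q_{X_1,X_2}(x)=\sigma_\conv$.

Take $f=X_1$, $g=X_2$ and $h=\Phi_L$ in \eqref{eq:rec2}, and expand $\Phi_L$ to
first order in \eqref{eq:q}. The terms with $|x|>CL$ are exponentially small, so
\[
L^{-2}\Tr\big(\Phi_L\widetilde K(X_1,X_2)\big)
=-L^{-2}\sum_{i=1,2}\sum_x(\xi_1\partial_i\Phi)_L(x)\,q_{X_i,X_2}(x)+o(1).
\]
We have $\int\xi_1\partial_1\Phi\di\xi=-\int\Phi\di\xi$ and
$\int\xi_1\partial_2\Phi\di\xi=0$. The first claim follows from \eqref{eq:Wiener}.

For the conductance, let $f,g,h$ be bounded by $1$. If $h$ or $g$ is constant
within distance $d$ of $x$, then $|q_{h,g}(x)|\le Ce^{-cd}$. If $g$ is, the same
bound holds for $\widetilde K(f,g)(x,x)$. Summing over $x$ gives the conclusion
of Lemma~\ref{lem:loc} for these quantities, with $Ce^{-cR}$ in place of
$C\En(R)$. The convergence statement of Remark~\ref{rem:trunc} for $q$ follows
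from \eqref{eq:q}.

These facts, reciprocity, covariance and the vanishing on constants are all that
was used in the proofs of Theorem~\ref{thm:strip}, of the first claim of
Lemma~\ref{lem:average}, and of Theorem~\ref{thm:erg}(2). These proofs therefore
apply with $q_{h,g}$ in place of $\tr(S\,k_{h,g})$.

For periodic $H$ on $\Z^2$, they show that the sharp strip traces converge to
$\sum_xq_{\theta_{1/2},\Lambda_2}(x)=\sigma_\conv$. In this case
$\tr\widetilde K(X_1,X_2)(n,n)=\tilde s+n_1\tilde t$ with constants
$\tilde s,\tilde t$, so $\tau(\widetilde K(X_1,X_2))=\tilde s$. The first claim,
with an even $\Phi$, gives $\tilde s=\sigma_\conv$. \qed

\appendix

\section{Disordered models: proof of Theorem~\ref{thm:opt}}\label{app:examples}

Let $P_0$ and $k^0$ refer to $H_0$. The projection $P_0$ is near-sighted, so by
\eqref{eq:bound} the kernels $k^0_{u,v}(n)$ used below decay exponentially away
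from the region where both $u$ and $v$ vary.

\medskip\noindent\textbf{A.1. Random spin rotations.}
Fix a small $\eps>0$. For angles $\omega_n\in[-\eps,\eps]$, put
\[
\mathcal U_\omega:=\sum_n\chi_n\,e^{\iu\omega_nS_x},\qquad
H_\omega:=\mathcal U_\omega H_0\,\mathcal U_\omega^* .
\]
This operator is time-reversal symmetric, has the range and spectrum of $H_0$,
and satisfies $\|H_\omega-H_0\|\le\eps\|H_0\|$. For scalar $u,v$, the matrix
$k^\omega_{u,v}(n)$ is the conjugate of $k^0_{u,v}(n)$ by $e^{\iu\omega_nS_x}$.
Since $k^0_{u,v}(n)$ commutes with $S_z$, we have $\tr(S_yk^0_{u,v}(n))=0$. Hence
\begin{equation}\label{eq:cos}
\tr\big(S_zk^\omega_{u,v}(n)\big)=\cos\omega_n\;\tr\big(S_zk^0_{u,v}(n)\big).
\end{equation}
In particular
\[
\gamma_\omega(1/2)=\sum_n\alpha(n)\cos\omega_n,\qquad
\alpha(n):=\tr\big(S_zk^0_{\theta_{1/2},\Lambda_2}(n)\big),
\]
and $\sum_n\alpha(n)=\sigma_0\ne0$ by Lemma~\ref{lem:average}. All random angles
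below are uniformly distributed on $[-\eps,\eps]$.

\smallskip\noindent\textbf{Part (1).}
Let the $\omega_n$ be i.i.d. The Combes--Thomas estimate gives \eqref{eq:FM}.
Moreover,
\[
\Var\gamma(1/2)=\Var(\cos\omega_0)\sum_n\alpha(n)^2>0 .
\]
By Theorem~\ref{thm:erg}(3), $I(L/2)$ almost surely has more than one limit
point. Note that here $G_K(\Lambda_2)=\tau(\Sigma)=\sigma_0\,\EE\cos\omega_0$
almost surely.

\smallskip\noindent\textbf{Part (2).}
Let $\omega_n=\omega_{n_2}$, with independent rows. The action of $\Z^2$ is
ergodic and $T_1$ is the identity. By Theorem~\ref{thm:strip},
\begin{equation}\label{eq:rows}
\lim_{L\to\infty}I(L/2)=\sum_{b\in\Z}\bar\alpha(b)\cos\omega_b,\qquad
\bar\alpha(b):=\sum_{n_1}\alpha(n_1,b).
\end{equation}
The sequence $\bar\alpha$ is summable and nonzero, hence not constant. So the
limit is not constant. Shifting $\Lambda_2$ changes it by
$\sum_b(\bar\alpha(b-1)-\bar\alpha(b))\cos\omega_b$, a random variable without
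atoms.

\smallskip\noindent\textbf{Part (3).}
Let $\omega_n=\omega_{n_1}$, with independent columns, and let $L=2\ell+1$. Apply
Lemma~\ref{lem:rec}(ii) to $f=X_1\chi_{Q_M}$ and let $M\to\infty$. With
\eqref{eq:cos}, this gives
\[
\Tr(\chi_{Q_L}\Sigma)=-\sum_nn_1\cos\omega_{n_1}\,\tr\big(S_zk^0_{\chi_{Q_L},X_2}(n)\big).
\]
By periodicity,
$\sum_{n_2}k^0_{\chi_{Q_L},X_2}(n)=L\,k^0_{\theta_{-L/2}-\theta_{L/2},X_2}(n_1,0)$.
Put $\beta(p)=\tr(S_zk^0_{\theta_{1/2},X_2}(p,0))$. This sequence decays
exponentially and has sum $\sigma_0$. With $Z_b=\sum_p\beta(p)\cos\omega_{b+p}$
we obtain
\begin{align*}
L^{-2}\Tr(\chi_{Q_L}\Sigma)
&=\frac1L\sum_pp\cos\omega_p\,\big(\beta(p-\ell)-\beta(p+\ell+1)\big)\\
&=\tfrac12(Z_\ell+Z_{-\ell-1})+O(1/L).
\end{align*}
These variables are uniformly bounded, and their variance tends to
$\frac12\Var Z_0>0$. The covariance of the terms with indices $\ell$ and $2\ell$
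tends to $0$. So the sequence is not Cauchy in $L^2$ and, being bounded, does not
converge in probability.

\begin{remark}\label{rem:balanced}
Take $\omega_n=\eps$ if $p$ divides $n_2$, and $\omega_n=0$ otherwise. After
rescaling, this is a periodic gapped model on $\X=p^{-1}\Z^2$. As in
\eqref{eq:rows}, shifting $\Lambda_2$ by $b$ sites gives the conductance
\[
\sigma_0-(1-\cos\eps)\sum_{n_2\equiv-b\ (\mathrm{mod}\ p)}\bar\alpha(n_2).
\]
For large $p$ this depends on $b$. So unbalanced switch functions can give
different conductances, even in a periodic model.
\end{remark}

\medskip\noindent\textbf{A.2. The second moment.}
We prove Part (4). Let $\Omega$ be the square of the group of $2$-adic integers,
with Haar measure, and let $T_n\omega=\omega+n$. This action is ergodic. Choose
increasing powers of two $\ell_j\ge2$ with $\ell_j\ge j^2\ell_{j-1}$, and put
\[
\mathcal L_j(\omega):=\{n\in\Z^2:\ n+\omega\equiv(\ell_j/2,0)\bmod\ell_j\}.
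\]
These cosets of $\ell_j\Z^2$ are disjoint. Let $H_\omega$ act on $\mathcal L_j$
as a dilated copy of $e^{-\ell_j}H_0$, and as the identity on the remaining
sites. It is covariant, uniformly near-sighted, and commutes with $S_z$. Its
Fermi projection is the direct sum of the dilated copies of $P_0$. Therefore
\[
\EE\sum_nW(|n|)\,|P_\omega(0,n)|^2=\sum_j\ell_j^{-2}\sum_nW(\ell_j|n|)\,|P_0(0,n)|^2 .
\]
By dominated convergence, the $j$-th term tends to $0$ as $\ell_j\to\infty$. We
choose the $\ell_j$ so large that the series converges.

Write $I(a)=\sum_jI_j(a)$, where $I_j$ is the contribution of $\mathcal L_j$.
Identify $\mathcal L_j$ with $\Z^2$ by means of a base point of norm at most
$\ell_j/2$. The restrictions of $\Lambda_1,\Lambda_2$ are then switch functions,
with $R_0$ bounded uniformly in $j$. Since $P_0$ commutes with $S_z$, we have
$k^0_{fS_z,g}=S_zk^0_{f,g}$. Exponential decay and Lemma~\ref{lem:average} give
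\[
|I_j(a)-\sigma_0|\le Ce^{-ca/\ell_j}\qquad\text{for all }a>0\text{ and all }j .
\]
The probability that $\mathcal L_j$ meets the strip $|n_1|\le\ell_{j-1}$ is at
most $3j^{-2}$. By the Borel--Cantelli lemma, this almost surely happens for only
finitely many $j$. Hence, for large $J$ and $\ell_J\le a<\ell_{J+1}$, all terms
with $j\ge J+2$ vanish. It follows that $I(a)=J\sigma_0+O(1)$, which proves the
claim. \qed

\begin{thebibliography}{MPTe}

\bibitem[AG]{AG} M.~Aizenman, G.~M.~Graf, Localization bounds for an electron
gas, \emph{J. Phys. A} \textbf{31} (1998), 6783--6806.

\bibitem[AW]{AW} M.~Aizenman, S.~Warzel, \emph{Random Operators}, Graduate
Studies in Mathematics 168, AMS, 2015.

\bibitem[ASS]{ASS} J.~E.~Avron, R.~Seiler, B.~Simon, Charge deficiency, charge
transport and comparison of dimensions, \emph{Commun. Math. Phys.} \textbf{159}
(1994), 399--422.

\bibitem[BES]{BES} J.~Bellissard, A.~van Elst, H.~Schulz-Baldes, The
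noncommutative geometry of the quantum Hall effect, \emph{J. Math. Phys.}
\textbf{35} (1994), 5373--5451.

\bibitem[BR]{BR} R.~Bianco, R.~Resta, Mapping topological order in coordinate
space, \emph{Phys. Rev. B} \textbf{84} (2011), 241106.

\bibitem[BGKS]{BGKS} J.-M.~Bouclet, F.~Germinet, A.~Klein, J.~H.~Schenker, Linear
response theory for magnetic Schr\"odinger operators in disordered media,
\emph{J. Funct. Anal.} \textbf{226} (2005), 301--372.

\bibitem[EGS]{EGS} A.~Elgart, G.~M.~Graf, J.~H.~Schenker, Equality of the bulk
and edge Hall conductances in a mobility gap, \emph{Commun. Math. Phys.}
\textbf{259} (2005), 185--221.

\bibitem[FM]{FM} L.~Fresta, G.~Marcelli, Spin transport and lack of quantisation
for time-reversal symmetric insulators on the honeycomb structure,
arXiv:2505.22452.

\bibitem[KM]{KM} C.~L.~Kane, E.~J.~Mele, $\Z_2$ topological order and the quantum
spin Hall effect, \emph{Phys. Rev. Lett.} \textbf{95} (2005), 146802.

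\bibitem[Ki]{Ki} A.~Kitaev, Anyons in an exactly solved model and beyond,
\emph{Ann. Phys.} \textbf{321} (2006), 2--111.

\bibitem[Kr]{Kr} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem[MM]{MM} G.~Marcelli, D.~Monaco, From charge to spin: analogies and
differences in quantum transport coefficients, arXiv:2203.08044.

\bibitem[MPT]{MPT} G.~Marcelli, G.~Panati, C.~Tauber, Spin conductance and spin
conductivity in topological insulators: analysis of Kubo-like terms,
\emph{Ann. Henri Poincar\'e} \textbf{20} (2019), 2071--2099; arXiv:1801.02611.

\bibitem[MPTe]{MPTe} G.~Marcelli, G.~Panati, S.~Teufel, A new approach to
transport coefficients in the quantum spin Hall effect, \emph{Ann. Henri
Poincar\'e} \textbf{22} (2021), 1069--1111; arXiv:2004.00956.

\bibitem[MU]{MU} D.~Monaco, L.~Ul\v{c}akar, Spin Hall conductivity in insulators
with non-conserved spin, arXiv:2006.12071.

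\bibitem[QZ]{QZ} J.~Qiu, H.~Zhang, Generalized bulk-interface correspondence for
non-quantized spin transport, arXiv:2505.16331.

\bibitem[SZXN]{SZXN} J.~Shi, P.~Zhang, D.~Xiao, Q.~Niu, Proper definition of spin
current in spin-orbit coupled systems, \emph{Phys. Rev. Lett.} \textbf{96}
(2006), 076604.

\bibitem[XN]{XN} C.~Xiao, Q.~Niu, Conserved current of nonconserved quantities,
\emph{Phys. Rev. B} \textbf{104} (2021), L241411.

\end{thebibliography}

\end{document}
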